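\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[An elementary proof of a Carleman estimate]
{An elementary proof of the weighted $L^2$ Carleman estimate for the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification.} Primary: 35B45, 35B60; Secondary: 35Q41, 42B35.}
\thanks{\textit{Key words and phrases.} Carleman estimate, Resolvent estimate, Unique continuation, Fefferman-Phong class.}

\begin{abstract}
We give a short, self-contained proof of Seo's Carleman estimate for $i\partial_t+\Delta$ with weights in the Fefferman-Phong class $\mathcal{F}^p$, $p>(n-1)/2$, and of the resulting unique continuation theorem.
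The only tools from Fourier analysis are Plancherel's theorem and the formula for the Poisson kernel.
The proof also shows that a uniform weighted resolvent estimate implies the Carleman estimate for every weight, with no Muckenhoupt condition.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The subject of this note is unique continuation for solutions of
\begin{equation}\label{ineq}
|(i\partial_t+\Delta)u|\leq|V(x)u|\quad\text{in }\mathbb{R}^{n+1},
\end{equation}
where the potential $V$ does not depend on time.
The question is whether a solution that is zero on a half space must be zero everywhere.

For time-dependent potentials in $L^{(n+2)/2}(\mathbb{R}^{n+1})$, Kenig and Sogge~\cite{KS} answered this question by means of a Carleman estimate in Lebesgue norms.
No nonzero function of $x$ alone lies in that space.
Seo~\cite{S} treated \eqref{ineq} by proving instead a Carleman estimate in $L^2$ spaces weighted by the potential.
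His potentials belong to the Fefferman-Phong class $\mathcal{F}^p$, $1\leq p\leq n/2$ (see~\cite{F}), which is defined by
$$\|V\|_{\mathcal{F}^p}=\sup_{\text{cubes }Q\subset\mathbb{R}^n}|Q|^{2/n}\bigg(\frac1{|Q|}\int_Q|V|^pdx\bigg)^{1/p}<\infty.$$
The following is the main theorem of~\cite{S}, where it is stated for $u\in C_0^\infty$.

\begin{thm}\label{thm1}
Let $n\geq3$ and $(n-1)/2<p\leq n/2$.
There is a constant $C=C(n,p)$ such that, for all $V\in\mathcal{F}^p$, $\beta\in\mathbb{R}$ and $\nu\in\mathbb{R}^{n+1}$,
\begin{equation}\label{Carl}
\big\|e^{\beta\langle(x,t),\nu\rangle}u\big\|_{L_{t,x}^2(|V|)}\leq
C\|V\|_{\mathcal{F}^p}\big\|e^{\beta\langle(x,t),\nu\rangle}(i\partial_t+\Delta)u\big\|_{L_{t,x}^2(|V|^{-1})}
\end{equation}
whenever $e^{\beta\langle(x,t),\nu\rangle}u$ and $e^{\beta\langle(x,t),\nu\rangle}(i\partial_t+\Delta)u$ belong to $L^2(\mathbb{R}^{n+1})$.
In particular, \eqref{Carl} holds for every $u\in C_0^\infty(\mathbb{R}^{n+1})$.
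\end{thm}

Since test functions are not required, the application to \eqref{ineq} needs no cutoffs or mollifiers.
We write $u\in H_t^1\cap H_x^2$ if $u$, $\partial_tu$ and the $x$-derivatives of $u$ of order at most two are in $L^2(\mathbb{R}^{n+1})$.

\begin{thm}\label{thm2}
Let $n,p,C$ be as in Theorem~\ref{thm1}, and let $\|V\|_{\mathcal{F}^p}<1/C$.
If $u$ satisfies \eqref{ineq} and $e^{\beta\langle(x,t),\nu\rangle}u\in H_t^1\cap H_x^2$ for some $\beta$ and $\nu$, then $u\equiv0$.
In particular, a solution in $H_t^1\cap H_x^2$ that vanishes in a half space is identically zero.
\end{thm}

The last sentence is Theorem 1.2 of~\cite{S}, without the lower bound on $|V|$ imposed there when $p=n/2$.
It is the case $\beta=0$, in which the half space is not actually needed.
Large $\beta$ covers solutions that vanish on one side of a hyperplane and whose $H_t^1\cap H_x^2$ norms over unit slabs grow at most exponentially on the other side.

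The earlier proofs of \eqref{Carl} known to us have two layers.
The first is the uniform weighted estimate for $(-\Delta-z)^{-1}$ of Chanillo and Sawyer~\cite{CS} and Chiarenza and Ruiz~\cite{CR}, which is quoted in~\cite{S}.
Its short proofs (see~\cite{Fr,S2}) combine Stein's complex interpolation, bounds for Bessel functions of complex order, and a weighted inequality for fractional integrals from~\cite{KeS} or~\cite{SaW}.
The second layer is the passage to the conjugated operator, which follows the scheme of Kenig, Ruiz and Sogge~\cite{KRS}.
In~\cite{S} it uses a weighted restriction theorem, the replacement of $V$ by a one-dimensional maximal function, and the Littlewood-Paley and Marcinkiewicz theorems with $A_2$ weights.
Seo later gave an abstract version of this layer~\cite[Proposition 5.1]{S2}, for weights satisfying an $A_2$ condition in the direction of the spatial part of $\nu$.
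One can also deduce \eqref{Carl}, by a Fourier transform in $t$, from the stationary inequality with lower order terms in~\cite{CR}, but that only moves the difficulty into the quoted inequality.

We prove both layers and use none of the tools just listed.
For the first, we write the resolvent as an integral of convolutions with the exponentials $e^{-\kappa|x|}$ and test each of them on the level sets of $V$.
For the second, we let $A+iB$ be the symbol of the conjugated operator and observe that, after regularization, $(A+i|B|)^{-1}$ is an average of translated resolvent symbols.
Replacing $|B|$ by $B$ cannot increase the modulus of the associated quadratic form, so no frequency decomposition is necessary.
This argument works for every weight, and thus removes the $A_2$ hypothesis from~\cite[Proposition 5.1]{S2}.

Several ingredients have classical origins.
The identity \eqref{dec} below is the Fourier transform of a standard integral formula for Bessel potentials (see~\cite[Chapter V]{St}).
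Balancing a multiplier bound against a kernel bound at each scale goes back to Tomas~\cite{T}; for related arguments with Morrey weights see~\cite{CR,RV}.
The summation over level sets resembles the endpoint argument of Keel and Tao~\cite{KT}.
Averaging a resolvent against the Cauchy distribution is familiar from Lloyd's model~\cite{L}, and exploiting the sign of its imaginary part is basic to Kato's theory of smooth operators~\cite{K}.
We have not found the reduction of Section~\ref{sec3} in the literature.

Section~\ref{sec2} contains the resolvent estimate.
Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec3} and~\ref{sec4}, respectively.

In what follows, $C$ denotes constants depending only on $n$ and $p$.
We write $(f,g)=\int f\overline{g}$, and the Fourier transform $\widehat{f}$ is normalized to be unitary.
Complex powers are principal values.
A weight $w\geq0$ may vanish; then $\|f\|_{L^2(w^{-1})}^2=\int|f|^2w^{-1}$ is understood with $0/0=0$ and $a/0=\infty$ for $a>0$.

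\section{Preliminaries}\label{sec2}

This section proves the resolvent estimate for quadratic forms, which is all that we need.

\subsection{A decomposition of the resolvent}
Let $n\geq3$ and fix $k\in\mathbb{C}$ with $\re k>0$. For $r>0$ put
$$\kappa=k+r,\qquad s=\kappa^2-k^2=r(r+2k),\qquad\lambda=|\kappa|/r.$$
Since $\re s>0$ and $\re\kappa>0$, neither $s$ nor $|\xi|^2+\kappa^2$ lies in $(-\infty,0]$.
Let $H_r$ be the Fourier multiplier operator on $L^2(\mathbb{R}^n)$ with symbol
$$h_r(\xi)=(n-1)\,r\,s^{\frac{n-3}2}\,\kappa\,(|\xi|^2+\kappa^2)^{-\frac{n+1}2}.$$

\begin{lem}\label{lem1}
We have $\int_0^\infty\|h_r\|_\infty\,dr/r<\infty$ and
\begin{equation}\label{dec}
\frac1{|\xi|^2+k^2}=\int_0^\infty h_r(\xi)\,\frac{dr}r.
\end{equation}
Moreover, $H_r$ is convolution with a function $K_r$, and
\begin{equation}\label{two}
\|h_r\|_\infty\leq Cr^{-2}\lambda^{-1},\qquad
|K_r(x)|\leq Cr^{-2}\lambda^{\frac{n-3}2}\,r^ne^{-r|x|}.
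\end{equation}
\end{lem}

\begin{proof}
Both $s$ and $\kappa^2$ have $r$-derivative $2\kappa$, so
$$\frac{d}{dr}\Big[s^{\frac{n-1}2}(|\xi|^2+\kappa^2)^{-\frac{n-1}2}\Big]=(|\xi|^2+k^2)\,\frac{h_r(\xi)}r.$$
The bracket tends to $0$ as $r\to0$ and to $1$ as $r\to\infty$. This gives \eqref{dec}.

Next, $|s|=r|k+\kappa|\leq2r|\kappa|$.
In the product $|\xi|^2+\kappa^2=(\kappa+i|\xi|)(\kappa-i|\xi|)$, one factor has modulus at least $|\kappa|$ and the other at least $\re\kappa$. Hence
$$\|h_r\|_\infty\leq Cr^{\frac{n-1}2}|\kappa|^{-1}(\re\kappa)^{-\frac{n+1}2}.$$
As $\re\kappa=r+\re k$, this is integrable against $dr/r$ and is at most $C(r|\kappa|)^{-1}=Cr^{-2}\lambda^{-1}$.

Finally, the formula for the Poisson kernel \cite[Chapter I, Theorem 1.14]{SW} states that
$$\kappa(|\xi|^2+\kappa^2)^{-\frac{n+1}2}=c_n\int_{\mathbb{R}^n}e^{-\kappa|x|}e^{-i\langle x,\xi\rangle}dx$$
for $\kappa>0$, with $c_n$ depending only on $n$. By analyticity it holds for $\re\kappa>0$.
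Thus $K_r(x)=(n-1)c_n\,r\,s^{(n-3)/2}e^{-\kappa|x|}$.
The second bound in \eqref{two} follows from $|s|\leq2r^2\lambda$ and $\re\kappa\geq r$.
\end{proof}

\subsection{The resolvent estimate}
We now play the two bounds in \eqref{two} against each other.

\begin{prop}\label{prop1}
Let $n\geq3$, $(n-1)/2<p\leq n/2$ and $V\in\mathcal{F}^p$.
For all $z\in\mathbb{C}\setminus[0,\infty)$ and $f\in L^2(\mathbb{R}^n)\cap L^2(|V|^{-1})$,
\begin{equation}\label{res}
\big|\big((-\Delta-z)^{-1}f,f\big)\big|\leq C\|V\|_{\mathcal{F}^p}\|f\|_{L^2(|V|^{-1})}^2.
\end{equation}
\end{prop}

\begin{proof}
Write $z=-k^2$ with $\re k>0$. By homogeneity we may assume $\|V\|_{\mathcal{F}^p}=1$.
For $j\in\mathbb{Z}$ set
$$E_j=\{4^j\leq|V|<4^{j+1}\},\qquad f_j=f\chi_{E_j},\qquad b_j=\|f_j\|_{L^2(|V|^{-1})}.$$
Since $f=0$ almost everywhere on $\{V=0\}$, we have $f=\sum f_j$ in $L^2$.
Also $\sum b_j^2=\|f\|_{L^2(|V|^{-1})}^2$ and $\|f_j\|_2\leq2^{j+1}b_j$.

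Chebyshev's inequality on the cube of side $2R$ centered at $x$ gives
$$|E_j\cap B(x,R)|\leq(2R)^n\min\{1,(2^jR)^{-2p}\}.$$
Therefore, with $d_j=\min\{1,(2^{-j}r)^{2p}\}$, we have for all $x$
$$r^n\int_{E_j}e^{-r|x-y|}dy=r^n\int_0^\infty|E_j\cap B(x,\rho/r)|\,e^{-\rho}d\rho\leq Cd_j.$$
Combining this with the kernel bound in \eqref{two} and the Cauchy-Schwarz inequality, we get
\begin{align*}
|(H_rf_j,f_l)|
&\leq\bigg(\iint_{x\in E_l}|K_r(x-y)||f_j(y)|^2dxdy\bigg)^{\frac12}
\bigg(\iint_{y\in E_j}|K_r(x-y)||f_l(x)|^2dxdy\bigg)^{\frac12}\\
&\leq Cr^{-2}\lambda^{\frac{n-3}2}(d_jd_l)^{\frac12}\|f_j\|_2\|f_l\|_2.
\end{align*}
On the other hand, the multiplier bound in \eqref{two} gives
$$|(H_rf_j,f_l)|\leq Cr^{-2}\lambda^{-1}\|f_j\|_2\|f_l\|_2.$$
Take the geometric mean of these two estimates, with exponents $\frac2{n-1}$ and $\frac{n-3}{n-1}$, respectively.
The powers of $\lambda$ cancel, and with them all dependence on $z$:
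$$|(H_rf_j,f_l)|\leq Cr^{-2}(d_jd_l)^{\frac1{n-1}}2^{j+l}b_jb_l
=C\,\omega(2^{-j}r)b_j\;\omega(2^{-l}r)b_l,$$
where
$$\omega(\rho)=\min\{\rho^{-1},\rho^{\gamma}\},\qquad\gamma=\frac{2p}{n-1}-1.$$
The hypothesis $p>(n-1)/2$ says that $\gamma>0$.
So $\sup_{r>0}\sum_j\omega(2^{-j}r)$ and $\int_0^\infty\omega(\rho)\,d\rho/\rho$ are both finite.
By \eqref{dec} and the Cauchy-Schwarz inequality in $j$,
\begin{align*}
\big|\big((-\Delta-z)^{-1}f,f\big)\big|
&\leq C\int_0^\infty\Big(\sum_j\omega(2^{-j}r)b_j\Big)^2\frac{dr}r\\
&\leq C\sum_jb_j^2\int_0^\infty\omega(2^{-j}r)\frac{dr}r
\leq C\sum_jb_j^2.\qedhere
\end{align*}
\end{proof}

\section{Carleman estimates for arbitrary weights}\label{sec3}

Let $L(D)=\langle c,\nabla_x\rangle+c_0$ with $c\in\mathbb{C}^n$ and $c_0\in\mathbb{C}$.
Writing $\nu=(\nu',\nu_{n+1})$, we have
\begin{equation}\label{conj}
e^{\beta\langle(x,t),\nu\rangle}(i\partial_t+\Delta)e^{-\beta\langle(x,t),\nu\rangle}=i\partial_t+\Delta+L(D)
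\end{equation}
for $c=-2\beta\nu'$ and $c_0=\beta^2|\nu'|^2-i\beta\nu_{n+1}$.
Theorem~\ref{thm1} therefore follows from Proposition~\ref{prop1} and the next result, applied with $w=|V|$ and $v=e^{\beta\langle(x,t),\nu\rangle}u$.

\begin{prop}\label{prop2}
Let $w:\mathbb{R}^n\to[0,\infty)$ be measurable. Suppose that, for some $M>0$,
\begin{equation}\label{hyp}
\big|\big((-\Delta-z)^{-1}f,f\big)\big|\leq M\|f\|_{L^2(w^{-1})}^2
\end{equation}
for all $z\in\mathbb{C}\setminus\mathbb{R}$ and $f\in L^2(\mathbb{R}^n)\cap L^2(w^{-1})$.
Then, for every $L(D)$,
\begin{equation}\label{sob}
\|v\|_{L_{t,x}^2(w)}\leq2M\|(i\partial_t+\Delta+L(D))v\|_{L_{t,x}^2(w^{-1})}
\end{equation}
whenever $v$ and $(i\partial_t+\Delta+L(D))v$ belong to $L^2(\mathbb{R}^{n+1})$.
\end{prop}

\begin{proof}
The symbol of $P=-(i\partial_t+\Delta+L(D))$ is $A+iB$, where $A-\tau-|\xi|^2$ and $B$ are real affine functions of $\xi$.
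Let $\|\cdot\|_*$ be the norm of $L_{t,x}^2(w^{-1})$, and let $X$ be the space of $f\in L^2(\mathbb{R}^{n+1})$ with $\|f\|_*<\infty$.
Fix $\varepsilon>0$ and $f\in X$. For a bounded function $m(\xi,\tau)$ put
$$q(m)=\iint m(\xi,\tau)|\widehat{f}(\xi,\tau)|^2d\xi d\tau.$$

For each $\sigma\in\mathbb{R}$, completing the square gives $A+\sigma B=|\xi+a|^2+\tau+b$ with $a\in\mathbb{R}^n$ and $b\in\mathbb{R}$.
Let $f_\tau(x)$ be the Fourier transform of $f$ in $t$.
Apply \eqref{hyp} to $e^{i\langle a,x\rangle}f_\tau$ with $z=-\tau-b-i\varepsilon$, and integrate in $\tau$.
Since $w$ does not depend on $t$, Plancherel's theorem yields
\begin{equation}\label{real}
\big|q\big((A+\sigma B+i\varepsilon)^{-1}\big)\big|\leq M\|f\|_*^2.
\end{equation}

Now we average in $\sigma$, using the identity
\begin{equation}\label{cauchy}
m_\varepsilon^+:=\frac1{A+i|B|+i\varepsilon}
=\int_{-\infty}^\infty\frac1{A+\sigma B+i\varepsilon}\,\frac{d\sigma}{\pi(1+\sigma^2)}.
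\end{equation}
For $B\geq0$ the only pole of the integrand in the upper half plane is $\sigma=i$, so \eqref{cauchy} follows from the residue theorem.
For $B<0$, substitute $\sigma\to-\sigma$.
The average is taken against a probability measure, so \eqref{real} gives $|q(m_\varepsilon^+)|\leq M\|f\|_*^2$.

To restore the sign of $B$, define
$$m_\varepsilon=\begin{cases}(A+iB+i\varepsilon)^{-1}=m_\varepsilon^+&\text{where }B\geq0,\\[2pt]
(A+iB-i\varepsilon)^{-1}=\overline{m_\varepsilon^+}&\text{where }B<0.\end{cases}$$
Then $\re m_\varepsilon=\re m_\varepsilon^+$ and $|\im m_\varepsilon|=-\im m_\varepsilon^+$.
Because $|\widehat{f}|^2\geq0$, the numbers $q(m_\varepsilon)$ and $q(m_\varepsilon^+)$ have the same real part, and $|\im q(m_\varepsilon)|\leq|\im q(m_\varepsilon^+)|$.
Hence the operator $T_\varepsilon$ with multiplier $m_\varepsilon$ satisfies
$$|(T_\varepsilon f,f)|=|q(m_\varepsilon)|\leq|q(m_\varepsilon^+)|\leq M\|f\|_*^2,\qquad f\in X.$$
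The polarization identity and the parallelogram law give $|(T_\varepsilon f,g)|\leq M(\|f\|_*^2+\|g\|_*^2)$.
Replacing $f,g$ by $\rho f,\rho^{-1}g$ and minimizing over $\rho>0$, we obtain
\begin{equation}\label{bil}
|(T_\varepsilon f,g)|\leq2M\|f\|_*\|g\|_*,\qquad f,g\in X.
\end{equation}

It remains to let $\varepsilon\to0$. We may assume $Pv\in X$, since otherwise \eqref{sob} is trivial.
We have $|m_\varepsilon(A+iB)|\leq1$, and $m_\varepsilon(A+iB)\to1$ outside the null set $\{A=0\}$.
So $T_\varepsilon Pv\to v$ in $L^2$ by dominated convergence, and \eqref{bil} gives
$$|(v,g)|\leq2M\|Pv\|_*\|g\|_*,\qquad g\in X.$$
Take $g=w\chi_{\{w\leq N\}}v$. Then $g\in X$ and $(v,g)=\|g\|_*^2=\iint_{w\leq N}w|v|^2dxdt$.
Thus $\|g\|_*\leq2M\|Pv\|_*$, and \eqref{sob} follows as $N\to\infty$.
\end{proof}

\section{Unique continuation}\label{sec4}

We finish by deducing Theorem~\ref{thm2} from \eqref{Carl}.

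\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $v=e^{\beta\langle(x,t),\nu\rangle}u$. We first check that $v\in L_{t,x}^2(|V|)$.
Given $\varphi\in H^1(\mathbb{R}^n)$, let $g=|V|\chi_{\{|V|\leq N\}}\varphi$ and
$$I_N=\int_{|V|\leq N}|V||\varphi|^2dx=\|g\|_{L^2(|V|^{-1})}^2<\infty.$$
By the Cauchy-Schwarz inequality on the Fourier side and \eqref{res} with $z=-1$,
$$I_N^2=(\varphi,g)^2\leq\|\varphi\|_{H^1}^2\big((1-\Delta)^{-1}g,g\big)\leq C\|V\|_{\mathcal{F}^p}\|\varphi\|_{H^1}^2I_N.$$
Hence $\int|V||\varphi|^2dx\leq C\|V\|_{\mathcal{F}^p}\|\varphi\|_{H^1}^2$, which is a form of Fefferman's inequality~\cite{F}.
Taking $\varphi=v(\cdot,t)$ and integrating in $t$ proves the claim.

Let $L(D)$ be as in \eqref{conj}, and let $P$ be as in the proof of Proposition~\ref{prop2}.
Then $v$ and $Pv$ are in $L^2(\mathbb{R}^{n+1})$, and \eqref{ineq} says that $|Pv|\leq|Vv|$.
By Theorem~\ref{thm1}, with $C$ the constant in \eqref{Carl},
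$$\|v\|_{L_{t,x}^2(|V|)}\leq C\|V\|_{\mathcal{F}^p}\|Pv\|_{L_{t,x}^2(|V|^{-1})}
\leq C\|V\|_{\mathcal{F}^p}\|v\|_{L_{t,x}^2(|V|)}<\infty.$$
As $C\|V\|_{\mathcal{F}^p}<1$, this forces $Vv=0$ almost everywhere, and so $Pv=0$.
The symbol of $P$ is nonzero almost everywhere. Therefore $\widehat{v}=0$ and $u\equiv0$.
\end{proof}

\end{document}
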